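\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,enumitem,hyperref}

\newcommand{\E}{\mathcal E}
\newcommand{\V}{\mathscr V}
\newcommand{\M}{\mathcal M}
\newcommand{\Z}{\mathcal Z}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\ocap}{ocap}
\DeclareMathOperator{\inte}{int}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title[A direct proof of $\mathcal Z$-stability for twisted homeomorphisms]{A direct proof of $\mathcal Z$-stability for minimal homeomorphisms with small boundaries twisted by line bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

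\begin{document}

\begin{abstract}
Forough, Jeong and Strung proved that twisting a minimal homeomorphism with the small boundary property by a line bundle yields a $\Z$-stable Cuntz--Pimsner algebra. We give a short proof by writing down generators of dimension drop algebras in the central sequence algebra. The construction consists of a Kakutani--Rokhlin partition, a greedy matching and two weighted averages. It uses no subhomogeneous approximation, large subalgebras, Cuntz semigroups or nuclearity. For the trivial bundle it gives an elementary proof of a theorem of Elliott and Niu.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A $\mathrm C^*$-algebra $A$ is $\Z$-stable if $A\cong A\otimes\Z$, where $\Z$ is the Jiang--Su algebra. Among the hypotheses of the classification theorem for simple nuclear $\mathrm C^*$-algebras, this is usually the hardest one to check in examples coming from dynamics. It is generally reached indirectly: one proves a weaker regularity property and then appeals to the structure theory of simple nuclear algebras.

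The examples considered here are built from a homeomorphism $\alpha$ of a compact metric space $X$ and a Hermitian line bundle $\V$ over $X$. The sections of $\V$ form a Hilbert $C(X)$-bimodule $\Gamma(\V,\alpha)$, whose Cuntz--Pimsner algebra reduces to $C(X)\rtimes_\alpha\mathbb Z$ when $\V$ is trivial. For crossed products by minimal homeomorphisms, $\Z$-stability is due to Toms and Winter \cite{TW13} when $X$ is finite-dimensional, and to Elliott and Niu \cite{EN17} under the small boundary property. Twists over finite-dimensional spaces were treated in \cite{AAFGJSV}. Our purpose is to give a simpler proof of the common generalization, which is the main theorem of Forough, Jeong and Strung \cite{FJS}.

\begin{theorem*}
If $\alpha$ is a minimal homeomorphism of an infinite compact metric space $X$ and $(X,\alpha)$ has the small boundary property, then $\mathcal O_{C(X)}(\Gamma(\V,\alpha))$ is $\Z$-stable for every line bundle $\V$ over $X$.
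\end{theorem*}

The proof in \cite{FJS}, the only one we know in this generality, follows the plan of \cite{EN17}. It starts from recursive subhomogeneous decompositions of orbit-breaking subalgebras, and computes primitive ideal spaces to obtain approximations of small dimension ratio. It then applies comparison theory for Cuntz semigroups, Winter's theorem on pure algebras \cite{W12}, and the theory of centrally large subalgebras. The recently announced implication from strict comparison to $\Z$-stability \cite{OAI} would replace the appeal to \cite{W12}, but strict comparison would still have to be proved. For trivial $\V$ there is a second route. The action is almost finite \cite{KS,Nar}, so the crossed product is tracially $\Z$-stable \cite{Kerr}, and one concludes by a theorem of Hirshberg and Orovitz \cite{HO}, which rests on the work of Matui and Sato \cite{MS12} on simple nuclear algebras. The related $\Z$-stability results for groupoids in \cite{MW,Lu,EN26} are stated for untwisted algebras.

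We work directly in $A=\mathcal O_{C(X)}(\Gamma(\V,\alpha))$. The only fact about $\Z$ that we quote is the criterion by generators and relations valid for all separable unital $\mathrm C^*$-algebras, Theorem~\ref{thm:criterion}. It asks for $n$ orthogonal equivalent positive central sequences, and for a central sequence carrying the remainder under the first of them. Both are made in the same way. We move points along their orbits to nearby points, which gives elements almost commuting with $C(X)$, and then we average these elements along the dynamics.

Two observations take care of the line bundle. First, although $A$ has no canonical unitary, the bimodule induces an endomorphism of the algebra of sequences asymptotically commuting with $C(X)$. Averaging therefore needs no transition functions. Second, a set can be moved $k$ steps inside $A$ if $\V$ is trivial over each of its first $k$ positions. We arrange this by deleting in advance a small part of the target set, cutting $\V$ at a different place for each step (Lemma~\ref{lem:comparison}). We have not seen this last device elsewhere.

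The other ideas have well-known sources. Matching blocks of towers and tapering them, as in Lemma~\ref{lem:towers} and Proposition~\ref{prop:divide}, is the case of the integers of a construction in \cite{CJKMST} and \cite{Kerr}; see also \cite{KS}. The greedy matching in Lemma~\ref{lem:comparison} follows Naryshkin \cite{Nar}. Proposition~\ref{prop:absorb} is a version, for functions on $X$, of property (SI) \cite{Sato,MS12}, and our final step is arranged as in \cite{MS12}. The average in its proof comes from work on equivariant property (SI) \cite{MS14,Sz}. Lemma~\ref{lem:theta} is a relative form of the Morita invariance of central sequence algebras, cf.\ \cite{Kir}. All of these steps are proved below.

Section~\ref{sec:prelim} fixes notation and states the criterion. Section~\ref{sec:central} contains the two algebraic lemmas, and Section~\ref{sec:dyn} the two dynamical ones. They are combined in Section~\ref{sec:Z} to prove the theorem. The further results of \cite{FJS}, on orbit-breaking subalgebras and tensor products, are not reproved here.

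\section{Preliminaries}\label{sec:prelim}

Throughout, $X$ is an infinite compact metric space, $\alpha\colon X\to X$ is a minimal homeomorphism and $\V$ is a Hermitian line bundle over $X$. Thus $\alpha$ has no periodic points, and for each non-empty open set $W$ there is an $M$ such that every orbit segment of length $M$ meets $W$. In particular $W$ is infinite. Supports of functions are closed, and $\chi_C$ is the indicator function of $C$.

\subsection{The Cuntz--Pimsner algebra}
Let $\E=\Gamma(\V,\alpha)$ be the module of continuous sections of $\V$, with its pointwise inner product, and put $A=\mathcal O_{C(X)}(\E)$. All we need to know is that $A$ is a separable $\mathrm C^*$-algebra generated by a unital copy of $C(X)$ and a copy of $\E$, and that
\begin{equation}\label{eq:rel}
f\xi=\xi\,(f\circ\alpha),\qquad \xi^*\eta=\langle\xi,\eta\rangle,\qquad \xi\eta^*=\langle\eta,\xi\rangle\circ\alpha^{-1}
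\end{equation}
for $f\in C(X)$ and $\xi,\eta\in\E$; see \cite{AEE,AAFGJSV}. We write $|\xi|^2=\langle\xi,\xi\rangle$. If $\V$ is trivial over a compact set $C$, then by the Tietze extension theorem for sections there is $\zeta\in\E$ with $|\zeta|=1$ on $C$.

\subsection{The small boundary property}
Let $\M$ be the weak$^*$ compact set of $\alpha$-invariant Borel probability measures. A Borel set is \emph{null} if it has measure zero for every $\mu\in\M$.

\begin{definition}[\cite{LW}]
The system $(X,\alpha)$ has the \emph{small boundary property} if the open sets $V$ with $\ocap(\partial V)=0$ form a basis, where
\[
\ocap(C)=\lim_{N\to\infty}\frac1N\sup_{x\in X}\sum_{k=0}^{N-1}\chi_C(\alpha^kx).
\]
\end{definition}

Integrating gives $\mu(C)\le\ocap(C)$ for $\mu\in\M$, so such boundaries are null. The Borel sets with null boundary form an $\alpha$-invariant algebra of sets. We need two standard compactness facts.

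\begin{lemma}\label{lem:usc}\leavevmode
\begin{enumerate}[label=\textup{(\arabic*)}]
\item If closed sets $R_\rho$ decrease to a null set as $\rho\downarrow0$, then $\sup_{\mu\in\M}\mu(R_\rho)\to0$.
\item Let $u\colon X\to\mathbb R$ be bounded and upper semicontinuous, with $\int u\,d\mu<c$ for all $\mu\in\M$. Then $\sup_{\mu\in\M}\int u\,d\mu<c$. Moreover, for every sufficiently long finite interval $I\subset\mathbb Z$ we have $\sum_{k\in I}u(\alpha^kx)<c|I|$ for all $x\in X$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) For $\epsilon>0$ the compact sets $\{\mu\in\M\mid\mu(R_\rho)\ge\epsilon\}$ decrease to the empty set, so one of them is empty.

(2) The map $\nu\mapsto\int u\,d\nu$ is upper semicontinuous on probability measures, so it has a maximum on $\M$. If the last claim failed, there would be measures $\nu=|I|^{-1}\sum_{k\in I}\delta_{\alpha^kx}$ with $|I|\to\infty$ and $\int u\,d\nu\ge c$. A cluster point $\mu$ would be invariant and satisfy $\int u\,d\mu\ge c$.
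\end{proof}

\subsection{A criterion for \texorpdfstring{$\Z$}{Z}-stability}
For a $\mathrm C^*$-algebra $D$, let $D_\infty=\ell^\infty(\mathbb N,D)/c_0(\mathbb N,D)$, which contains $D$ as the constant sequences.

\begin{theorem}[R\o rdam--Winter, Toms--Winter]\label{thm:criterion}
Let $D$ be a separable unital $\mathrm C^*$-algebra. Suppose that for every $n\ge2$ there are contractions $z_1,\dots,z_n,s\in D_\infty\cap D'$ such that the elements $g_i=z_iz_i^*$ are pairwise orthogonal and
\[
z_i^*z_i=g_1\quad(1\le i\le n),\qquad s^*s=1-\sum_{i=1}^ng_i,\qquad g_1s=s.
\]
Then $D$ is $\Z$-stable.
\end{theorem}

Indeed, $s,z_1^*,\dots,z_n^*$ satisfy the relations of \cite[Proposition 5.1(iii)]{RW}. These give a unital $^*$-homomorphism from the dimension drop algebra $Z_{n,n+1}$ to $D_\infty\cap D'$, with no assumption on stable rank, and \cite[Proposition 2.2]{TW08} applies. See also \cite[2.1--2.3]{W10}.

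\section{Central sequences for homeomorphisms twisted by line bundles}\label{sec:central}

Using a partition of unity, fix $\xi_1,\dots,\xi_d\in\E$ with $\sum_i|\xi_i|^2=1$. Then $\sum_i\xi_i\xi_i^*=1$ by \eqref{eq:rel}, so
\[
\theta(a)=\sum_{i=1}^d\xi_ia\xi_i^*
\]
is a unital completely positive map on $A$, and coordinatewise on $A_\infty$. By \eqref{eq:rel},
\begin{equation}\label{eq:theta}
\theta(fa)=(f\circ\alpha^{-1})\,\theta(a),\qquad\theta(f)=f\circ\alpha^{-1}\qquad(f\in C(X),\ a\in A).
\end{equation}
Put $B=A_\infty\cap C(X)'$. Fix a sequence $(a_p)$ which is dense in the union of the unit balls of $C(X)$ and $\E$. It generates $A$.

\begin{lemma}\label{lem:theta}
The map $\theta$ restricts to a $^*$-endomorphism of $B$ which fixes $A_\infty\cap A'$ pointwise. For all $b\in B$ and all $p$ we have $\|[b,a_p]\|\le\|\theta(b)-b\|$.
\end{lemma}

\begin{proof}
Let $b,b'\in B$. For $f\in C(X)$ we have $f\theta(b)=\sum_i\xi_i(f\circ\alpha)b\xi_i^*=\theta(b)f$, so $\theta(b)\in B$. For $\xi\in\E$, the functions $\xi_i^*\xi$ commute with $b$, so
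\[
\theta(b)\xi=\sum_i\xi_ib\,\xi_i^*\xi=\sum_i\xi_i\xi_i^*\xi\,b=\xi b.
\]
Hence $\theta(b)\theta(b')=\sum_i\xi_ibb'\xi_i^*=\theta(bb')$ and $[b,\xi]=(b-\theta(b))\xi$. Finally, if $b$ commutes with $A$, then $\theta(b)=b\sum_i\xi_i\xi_i^*=b$.
\end{proof}

Call a contraction $v\in A$ \emph{$\delta$-local} if
\[
\|[f,v]\|\le\sup\{|f(x)-f(x')| : \dist(x,x')\le\delta\}\qquad\text{for all }f\in C(X).
\]
A sequence of $\delta_m$-local contractions with $\delta_m\to0$ defines an element of $B$. The next lemma supplies such contractions.

\begin{lemma}\label{lem:move}
Let $(f_\lambda,k_\lambda)$ be a finite family of functions $f_\lambda\in C(X)_+$ and integers $k_\lambda\ge0$, with $\sum_\lambda f_\lambda\le1$. Suppose that
\begin{enumerate}[label=\textup{(\alph*)}]
\item the sets $\alpha^{k_\lambda}(\supp f_\lambda)$ are pairwise disjoint,
\item $\V$ is trivial over $\alpha^j(\supp f_\lambda)$ whenever $0\le j<k_\lambda$,
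\item $\dist(x,\alpha^{k_\lambda}x)\le\delta$ for $x\in\supp f_\lambda$.
\end{enumerate}
Then there is a $\delta$-local $v\in A$ with $v^*v=\sum_\lambda f_\lambda$, such that $fv=v$ whenever $f\in C(X)$ equals $1$ on all the sets in \textup{(a)}. If the $f_\lambda$ are pairwise orthogonal, then also $vv^*=\sum_\lambda f_\lambda\circ\alpha^{-k_\lambda}$.
\end{lemma}

\begin{proof}
Given $\lambda$, choose $\zeta_j\in\E$ with $|\zeta_j|=1$ on $\alpha^j(\supp f_\lambda)$ for $0\le j<k_\lambda$, and put $w_\lambda=\zeta_{k_\lambda-1}\cdots\zeta_0f_\lambda^{1/2}$. Repeated use of \eqref{eq:rel} gives
\[
w_\lambda^*w_\lambda=f_\lambda,\qquad w_\lambda w_\lambda^*=f_\lambda\circ\alpha^{-k_\lambda},\qquad fw_\lambda=w_\lambda(f\circ\alpha^{k_\lambda})\quad(f\in C(X)).
\]
For $\lambda\ne\lambda'$ we thus have $w_\lambda^*w_{\lambda'}=0$ by (a), and $w_\lambda w_{\lambda'}^*=0$ if $f_\lambda f_{\lambda'}=0$. So $v=\sum_\lambda w_\lambda$ satisfies the stated identities. It is $\delta$-local by (c), because
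\[
[f,v]^*[f,v]=\sum_\lambda f_\lambda\,|f\circ\alpha^{k_\lambda}-f|^2.\qedhere
\]
\end{proof}

\section{Towers and comparison}\label{sec:dyn}

From now on $(X,\alpha)$ has the small boundary property. We first fill most of $X$ with $n$ towers of a given height whose bases are equivalent through $\delta$-local elements.

\begin{lemma}\label{lem:towers}
Let $n,L\ge2$ and $0<\delta<1$. There are functions $e_i\in C(X,[0,1])$, open sets $F_i\subset X$ and $\delta$-local elements $y_i\in A$, for $1\le i\le n$, such that
\begin{enumerate}[label=\textup{(\arabic*)}]
\item the functions $e_i\circ\alpha^{-j}$, $1\le i\le n$, $1\le j\le L$, are pairwise orthogonal,
\item $e_i=1$ on $F_i$, and $\mu(F_i)>(1-\delta)/(nL)$ for all $\mu\in\M$,
\item $y_i^*y_i=e_1$ and $y_iy_i^*=e_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take a finite Borel partition $\mathcal P$ of $X$ into cells with null boundary and diameter at most $\delta$, over each of which $\V$ is trivial. Points are null, so by Lemma~\ref{lem:usc}(1) there is a non-empty open set $Y$ with null boundary such that $nL|\mathcal P|\mu(Y)<\delta/2$ for all $\mu\in\M$. The first return time to $Y$ is bounded. Partition $Y$ according to the return time $r$ of a point $x$ and the cells containing $x,\alpha x,\dots,\alpha^{r-1}x$. The pieces are the bases of finitely many towers whose levels partition $X$. Each level has null boundary and lies in a single cell.

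Cut each tower into blocks of $L$ consecutive levels, discarding fewer than $L$ levels. Colour each block by the cell containing its lowest level. Within each tower, group the blocks into $n$-tuples of equal colour, discarding at most $n-1$ blocks of each colour. Each tower loses at most $nL|\mathcal P|$ levels, so the discarded set has measure at most $nL|\mathcal P|\mu(Y)<\delta/2$.

Index the tuples by $\lambda$, and write the lowest levels of the blocks of the tuple $\lambda$ as $\alpha^{k_{\lambda,i}}(S_\lambda)$, where $0=k_{\lambda,1}<\dots<k_{\lambda,n}$. Then $nL\sum_\lambda\mu(S_\lambda)>1-\delta/2$ for all $\mu\in\M$. Let $S_\lambda'=\{x\mid\dist(x,X\setminus S_\lambda)>\rho\}$. As $\rho\downarrow0$, the closed sets $\overline{S_\lambda}\setminus S'_\lambda$ decrease to $\partial S_\lambda$. By Lemma~\ref{lem:usc}(1) we can fix $\rho$ so that $nL\sum_\lambda\mu(S'_\lambda)>1-\delta$ for all $\mu\in\M$. Choose $f_\lambda\in C(X,[0,1])$ supported in $S_\lambda$ and equal to $1$ on $S_\lambda'$, and put
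\[
e_i=\sum_\lambda f_\lambda\circ\alpha^{-k_{\lambda,i}},\qquad F_i=\bigcup_\lambda\alpha^{k_{\lambda,i}}(S'_\lambda).
\]
Then (2) holds, and (1) holds because the images under $\alpha$ of distinct levels are disjoint. For (3), apply Lemma~\ref{lem:move} to the family $(f_\lambda,k_{\lambda,i})_\lambda$. Its hypotheses hold because the levels are disjoint, each level lies in a cell, and $S_\lambda$ and $\alpha^{k_{\lambda,i}}(S_\lambda)$ lie in the same cell.
\end{proof}

Next we move a compact set into an open set of larger measure. The triviality of $\V$ along the way has to be built in from the start. If we subdivided the sets $C_k$ below afterwards, the pieces would in general overlap, and so would their images.

\begin{lemma}\label{lem:comparison}
Let $K\subset X$ be compact and $W\subset X$ open, with $\mu(K)<\mu(W)$ for all $\mu\in\M$. Then there are compact sets $C_1,\dots,C_N$, possibly empty, whose interiors cover $K$, such that the sets $\alpha^k(C_k)$ are pairwise disjoint subsets of $W$ and $\V$ is trivial over $\alpha^j(C_k)$ whenever $0\le j<k$.
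\end{lemma}

\begin{proof}
\emph{Cutting the bundle.} By Lemma~\ref{lem:usc}(2) there is $\epsilon>0$ with $\mu(K)-\mu(W)<-2\epsilon$ for all $\mu\in\M$. Cover $X$ by finitely many non-empty open sets $V_i$ with null boundary, such that $\V$ is trivial over a neighbourhood of each $\overline{V_i}$. The closed sets $R_i=\{x\notin V_i\mid\dist(x,V_i)\le\rho\}$ decrease to $\partial V_i$ as $\rho\downarrow0$. By Lemma~\ref{lem:usc}(1) we can fix $\rho$ so small that $\V$ is trivial over each $V_i\cup R_i$ and $u=\sum_i\chi_{R_i}$ satisfies $\int u\,d\mu<\epsilon$ for all $\mu\in\M$. Lemma~\ref{lem:usc}(2), applied to $u$ and to $\chi_K-\chi_W$, gives an $N$ with
\begin{equation}\label{eq:window}
\sum_{|l|<N}u(\alpha^lx)<2\epsilon N<\sum_{k=1}^N(\chi_W-\chi_K)(\alpha^kx)\qquad(x\in X).
\end{equation}
Define closed sets $D_1,\dots,D_N$ and an open set $W_1$ by
\[
D_j=\bigcup_i\{x\mid\dist(x,V_i)=\rho/j\},\qquad W_1=W\setminus\bigcup_{j=1}^N\alpha^j(D_j).
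\]
The sets $\{x\notin D_j\mid\dist(x,V_i)<\rho/j\}$ form a finite, relatively clopen cover of $X\setminus D_j$, and $\V$ is trivial over each of them. Making them disjoint shows that $\V$ is trivial over $X\setminus D_j$. Since the radii $\rho/j$ are distinct, $\sum_j\chi_{D_j}\le u$. Therefore
\[
\sum_{k=1}^N\chi_{W\setminus W_1}(\alpha^kx)\le\sum_{j,k=1}^N\chi_{D_j}(\alpha^{k-j}x)\le\sum_{|l|<N}u(\alpha^lx),
\]
and \eqref{eq:window} yields
\begin{equation}\label{eq:count}
\sum_{k=1}^N\chi_K(\alpha^kx)<\sum_{k=1}^N\chi_{W_1}(\alpha^kx)\qquad(x\in X).
\end{equation}

\emph{Matching.} Put $K_1=K$, and for $k=1,\dots,N$ let
\[
K_{k+1}=K_k\setminus\alpha^{-k}(W_k),\qquad W_{k+1}=W_k\setminus\alpha^k(K_k).
\]
In words, at step $k$ each $x\in K_k$ with $\alpha^kx\in W_k$ is matched with $\alpha^kx$, and the two points are removed from their respective sets. The $K_k$ are compact and the $W_k$ are open.

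Suppose that $x\in K_{N+1}$, so that $\alpha^kx\notin W_k$ for $1\le k\le N$. If $\alpha^kx\in W_1$ for such a $k$, then $\alpha^kx$ was matched at some step $l<k$, with the point $\alpha^{k-l}x\in K$. Here $1\le k-l\le N$, and $k\mapsto k-l$ is injective because a point of $K$ is matched at most once. This contradicts \eqref{eq:count}. Hence $K_{N+1}=\emptyset$.

\emph{Thickening.} We choose $C_N,\dots,C_1$ in this order, so that for each $k$ the interiors of $C_k,\dots,C_N$ cover $K_k$ and the sets $\alpha^l(C_l)$, $l\ge k$, are disjoint subsets of $W_k$. Suppose that this holds for $k+1$, as it does vacuously when $k=N$. The compact set $Q=K_k\setminus\bigcup_{l>k}\inte C_l$ lies in $K_k\setminus K_{k+1}$, so
\[
\alpha^k(Q)\subset W_k\setminus W_{k+1}\subset W_k\setminus\bigcup_{l>k}\alpha^l(C_l).
\]
The last set is open. Let $C_k$ be a compact neighbourhood of $Q$ which $\alpha^k$ maps into it. This completes the induction.

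Finally, let $0\le j<k$. The set $\alpha^k(C_k)\subset W_1$ misses $\alpha^{k-j}(D_{k-j})$. So $\alpha^j(C_k)$ lies in $X\setminus D_{k-j}$, where $\V$ is trivial.
\end{proof}

\section{\texorpdfstring{$\Z$}{Z}-stability}\label{sec:Z}

We now construct the elements required by Theorem~\ref{thm:criterion}, first the $z_i$ and then $s$. The following condition links the two steps.

\begin{definition}\label{def:small}
For sequences $(h_m)$ and $(g_m)$ in $C(X,[0,1])$, write $(h_m)\ll(g_m)$ if for every non-empty open set $W$ there is an $m_0$ such that
\[
\mu(\supp h_m)<\mu\big(W\cap\inte g_m^{-1}(1)\big)\qquad(m\ge m_0,\ \mu\in\M).
\]
\end{definition}

\begin{proposition}\label{prop:divide}
Let $n\ge2$. There are $z_1,\dots,z_n\in A_\infty\cap A'$ and, for each $m$, pairwise orthogonal functions $g_{1,m},\dots,g_{n,m}\in C(X,[0,1])$ such that, with $g_i\in A_\infty$ the class of $(g_{i,m})_m$,
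\[
z_i^*z_i=g_1,\qquad z_iz_i^*=g_i,\qquad\Big(1-\sum_{i=1}^ng_{i,m}\Big)_m\ll(g_{1,m})_m.
\]
\end{proposition}

\begin{proof}
Fix $m\ge3$. Put $L=m^2$ and $c_j=\min\{1,\,j/m,\,(L-j)/m\}$ for $0\le j\le L$. Apply Lemma~\ref{lem:towers} with $\delta=\frac1m,\frac1{m+1},\dots$. The resulting sequences define elements $\mathbf e_i,\mathbf y_i\in B$. Set
\[
\mathbf z_i=\sum_{j=1}^Lc_j\theta^j(\mathbf y_i),\qquad\mathbf g_i=\sum_{j=1}^Lc_j^2\,\theta^j(\mathbf e_i).
\]
By Lemma~\ref{lem:theta}, $\theta^j(\mathbf y_i)^*\theta^j(\mathbf y_i)=\theta^j(\mathbf e_1)$ and $\theta^j(\mathbf y_i)\theta^j(\mathbf y_i)^*=\theta^j(\mathbf e_i)$. With \eqref{eq:theta} and Lemma~\ref{lem:towers}(1), this shows that
\[
\theta^j(\mathbf y_i)^*\theta^{l}(\mathbf y_i)=0=\theta^j(\mathbf y_i)\theta^{l}(\mathbf y_i)^*\qquad(1\le j,l\le L,\ j\ne l).
\]
Hence $\mathbf z_i^*\mathbf z_i=\mathbf g_1$ and $\mathbf z_i\mathbf z_i^*=\mathbf g_i$. Since $c_0=c_L=0$, we also get
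\[
\|\theta(\mathbf z_i)-\mathbf z_i\|=\Big\|\sum_{j=1}^L(c_{j-1}-c_j)\theta^j(\mathbf y_i)\Big\|\le\max_j|c_{j-1}-c_j|=\frac1m.
\]
So $\|[\mathbf z_i,a_p]\|\le1/m$ for all $p$, by Lemma~\ref{lem:theta}. Going far enough along the sequences, we find $e_i,F_i,y_i$ as in Lemma~\ref{lem:towers}, with $\delta\le1/m$, for which the elements
\[
z_{i,m}=\sum_{j=1}^Lc_j\theta^j(y_i),\qquad g_{i,m}=\sum_{j=1}^Lc_j^2\,e_i\circ\alpha^{-j}
\]
of $A$ satisfy, for $i\le n$ and $p\le m$,
\[
\|z_{i,m}^*z_{i,m}-g_{1,m}\|,\ \ \|z_{i,m}z_{i,m}^*-g_{i,m}\|,\ \ \|[z_{i,m},a_p]\|\ <\ 2/m.
\]
The functions $g_{1,m},\dots,g_{n,m}$ are orthogonal and take values in $[0,1]$. Letting $m$ vary, the bounded sequences $(z_{i,m})_m$ define elements $z_i\in A_\infty\cap A'$ which satisfy the two identities.

It remains to compare measures. We have $g_{i,m}=1$ on the open set
\[
G_{i,m}=\bigsqcup_{m<j\le L-m}\alpha^j(F_i).
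\]
The support of $h_m=1-\sum_ig_{i,m}$ misses these $n$ disjoint sets, so for $\mu\in\M$,
\[
\mu(\supp h_m)\le1-n(L-2m)\frac{1-1/m}{nL}\le\frac3m.
\]
Given a non-empty open set $W$, choose $M$ so that every orbit segment of length $M$ meets $W$. Then for $\mu\in\M$,
\[
\mu(W\cap G_{1,m})=\int_{F_1}\sum_{m<j\le L-m}\chi_W(\alpha^jx)\,d\mu(x)\ge\frac{1-1/m}{nL}\Big\lfloor\frac{L-2m}{M}\Big\rfloor.
\]
The right-hand side tends to $1/(nM)$ as $m\to\infty$, so it eventually exceeds $3/m$.
\end{proof}

\begin{proposition}\label{prop:absorb}
Suppose that $(h_m)\ll(g_m)$ and that the classes $h$ and $g$ of these sequences lie in $A_\infty\cap A'$. Then there is $s\in A_\infty\cap A'$ with $s^*s=h$ and $gs=s$.
\end{proposition}

\begin{proof}
We first find $v\in B$ such that
\begin{equation}\label{eq:v}
v^*v=h,\qquad gv=v,\qquad v^*\theta^j(v)=0\quad(j\ge1).
\end{equation}
Fix $\ell\ge1$. Take a partition of unity $(\gamma_t)$ subordinate to a finite cover of $X$ by non-empty open sets $U_t$ of diameter at most $1/\ell$. The $U_t$ are infinite and $\alpha$ has no periodic points. So we can pick $x_t\in U_t$, one after another, such that the points $\alpha^jx_t$, for all $t$ and $0\le j\le\ell$, are distinct. Passing to small neighbourhoods, we obtain pairwise disjoint non-empty open sets $O_t\subset U_t$ and a function $q\in C(X,[0,1])$, equal to $1$ on every $O_t$, with $q\cdot(q\circ\alpha^{-j})=0$ for $1\le j\le\ell$.

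For all sufficiently large $m$ and every $t$, Lemma~\ref{lem:comparison} applies to
\[
K=\supp(\gamma_th_m),\qquad W=O_t\cap\inte g_m^{-1}(1).
\]
Using a partition of unity on $K$ subordinate to the interiors of the resulting sets $C_k$, write $\gamma_th_m=\sum_kf_{t,k}$ with $f_{t,k}\in C(X)_+$ supported in $K\cap C_k$. Both $K$ and $W$ lie in $U_t$, and the $O_t$ are disjoint. Hence the whole family $(f_{t,k},k)_{t,k}$ satisfies the hypotheses of Lemma~\ref{lem:move} with $\delta=1/\ell$. We get a $(1/\ell)$-local $v_m\in A$ with
\[
v_m^*v_m=h_m,\qquad g_mv_m=v_m=qv_m.
\]
By \eqref{eq:theta}, $v_m^*\theta^j(v_m)=v_m^*\,q\,(q\circ\alpha^{-j})\,\theta^j(v_m)=0$ for $1\le j\le\ell$.

Choose $m_1<m_2<\cdots$ so that the construction for $\ell$ is available for all $m\ge m_\ell$, and use it when $m_\ell\le m<m_{\ell+1}$. The sequence $(v_m)$ then defines a contraction $v\in B$ satisfying \eqref{eq:v}.

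Now put
\[
s_\ell=\frac1{\sqrt\ell}\sum_{j=0}^{\ell-1}\theta^j(v)\in B.
\]
By Lemma~\ref{lem:theta}, $\theta$ is multiplicative on $B$ and fixes $g$ and $h$. So \eqref{eq:v} gives $g\theta^j(v)=\theta^j(v)$, and shows that $\theta^i(v)^*\theta^j(v)$ equals $h$ for $i=j$ and $0$ otherwise. Thus $s_\ell^*s_\ell=h$ and $gs_\ell=s_\ell$. Moreover, for all $p$,
\[
\|[s_\ell,a_p]\|\le\|\theta(s_\ell)-s_\ell\|=\frac{\|\theta^\ell(v)-v\|}{\sqrt\ell}\le\frac2{\sqrt\ell}.
\]
Represent $s_\ell$ by a sequence of contractions $(s_{\ell,m})_m$. Choose $m'_1<m'_2<\cdots$ so that for $m\ge m'_\ell$ and $p\le\ell$,
\[
\|s_{\ell,m}^*s_{\ell,m}-h_m\|,\ \ \|g_ms_{\ell,m}-s_{\ell,m}\|,\ \ \|[s_{\ell,m},a_p]\|\ <\ 3/\sqrt\ell.
\]
The sequence whose $m$th term is $s_{\ell,m}$ for $m'_\ell\le m<m'_{\ell+1}$ defines the required $s$.
\end{proof}

\begin{theorem}\label{thm:main}
If $\alpha$ is a minimal homeomorphism of an infinite compact metric space $X$ and $(X,\alpha)$ has the small boundary property, then $\mathcal O_{C(X)}(\Gamma(\V,\alpha))$ is $\Z$-stable for every line bundle $\V$ over $X$.
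\end{theorem}

\begin{proof}
Given $n\ge2$, take $z_i$ and $g_i=z_iz_i^*$ in $A_\infty\cap A'$ from Proposition~\ref{prop:divide}. Proposition~\ref{prop:absorb} gives $s\in A_\infty\cap A'$ with $s^*s=1-\sum_ig_i$ and $g_1s=s$. These elements are contractions, so Theorem~\ref{thm:criterion} applies.
\end{proof}

An infinite minimal system of mean dimension zero has the small boundary property \cite[Theorem 6.2]{Lin}. As in \cite{FJS}, the theorem can therefore be restated as follows.

\begin{corollary}
For a minimal homeomorphism $\alpha$ of mean dimension zero on an infinite compact metric space $X$, and any line bundle $\V$ over $X$, the algebra $\mathcal O_{C(X)}(\Gamma(\V,\alpha))$ is $\Z$-stable. In particular, so is $C(X)\rtimes_\alpha\mathbb Z$.
\end{corollary}

\end{document}
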